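\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Classification of complete $\spin(7)$ metrics with Aloff--Wallach spaces as principal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complete $SU(3)$-invariant $\spin(7)$ metrics, on manifolds and orbifolds, whose principal orbit is an Aloff--Wallach space $N_{k,l}$. The pair $(k,l)$ is arbitrary and no diagonal ansatz is imposed. On each space that occurs, once the scale is fixed, there is exactly one metric for each size $\ell\in(0,\infty]$ of the circle at infinity, and there are no others. The metric is asymptotically locally conical (ALC) if $\ell<\infty$ and asymptotically conical (AC) if $\ell=\infty$.
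\end{abstract}

\tableofcontents

\section{Introduction}
Since the work of Bryant \cite{Bry87} and Bryant--Salamon \cite{BS89}, cohomogeneity one actions have been a main source of non-compact $\spin(7)$ metrics. The examples tend to come in 1-parameter families with a common pattern. At one end the metrics are asymptotically locally conical (ALC), that is, modeled at infinity on a bundle of circles of fixed size over a 7-dimensional cone. The circle grows along the family until the metric becomes asymptotically conical (AC), and beyond that point the metrics are expected to be incomplete. We prove this pattern for all Aloff--Wallach spaces, and we show that it accounts for every complete invariant metric.

Let $k\geq l\geq 0$ be coprime and let $U(1)_{k,l}=\{\diag(z^k,z^l,z^{-k-l})\mid |z|=1\}$. The \emph{Aloff--Wallach space} $N_{k,l}$ is $SU(3)/U(1)_{k,l}$. The spaces $N_{1,0}$ and $N_{1,1}$ are called \emph{exceptional} and the others \emph{generic}. For nonzero $i\in\{k+l,k,l\}$, let $M^{(i)}_{k,l}$ be the $\mathbb{R}^4/\mathbb{Z}_i$ bundle over $\mathbb{CP}^2$ with principal orbit $N_{k,l}$. Let $M^{(0)}_{1,0}$ be the $\mathbb{R}^3$ bundle over $\mathbb{S}^5$ with principal orbit $N_{1,0}$. An \emph{invariant $\spin(7)$ metric} is the metric of an $SU(3)$-invariant torsion-free $\spin(7)$-structure. We call it \emph{diagonal} if the structure is also invariant under the right action of the diagonal torus $T^2$ on $N_{k,l}$.

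Explicit and numerical solutions go back to \cite{CGLP02,KY02}, and the local theory near a singular orbit is due to Reidegeld \cite{Rei11}. Solutions built on the 3-Sasakian structure of $N_{1,1}$ were studied in \cite{Baz07,Baz08,BM11}. For diagonal metrics with principal orbit $N_{1,0}$, Lehmann \cite{Leh22} proved that a single AC metric separates the ALC metrics from the incomplete ones. For generic $N_{k,l}$, Chi \cite{Chi22} obtained an interval of ALC metrics on $M^{(k+l)}_{k,l}$ and on $M^{(k)}_{k,l}$. The same article gives ALC metrics on $M^{(1)}_{1,1}=T^*\mathbb{CP}^2$ that converge to the hyperk\"ahler metric of Calabi \cite{Cal79}.

The strongest result known to us is \cite[Theorem 1.1]{Chi25}: on each of the three bundles over $\mathbb{CP}^2$ there is an interval of ALC metrics that ends at an AC metric. Gauge theory on these families is developed in \cite{CS26}. That theorem is an existence statement. It does not decide whether the AC metric is unique, whether further complete metrics lie beyond it, whether the circle at infinity determines the metric, or whether complete non-diagonal metrics exist. We settle these four questions.

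A diagonal metric has three coefficients $a_1,a_2,a_3$ along $SU(3)/T^2$ and a coefficient $f$ along the circle fiber of $N_{k,l}\to SU(3)/T^2$. We call it \emph{normalized} if the two coefficients $a_j$ that do not vanish on the singular orbit equal $1$ there. The size of the circle at infinity is $\ell=\lim_{t\to\infty}f$.

\begin{theorem}\label{thm:1}
Let $k\geq l\geq0$ be coprime and let $i\in\{k+l,k,l\}$. The normalized diagonal $\spin(7)$ metrics defined near the singular orbit of $M^{(i)}_{k,l}$ form a continuous family $\{\gamma_s\mid s\in J\}$, where $J=\mathbb{R}$ if $i\neq0$ and $J=(0,\infty)$ if $i=0$. There is an $s_*\in J$ with the following properties.
\begin{enumerate}
\item If $s>s_*$, then $\gamma_s$ is complete and ALC. Its end is modeled on a circle bundle over the $G_2$ cone over the nearly K\"ahler $SU(3)/T^2$.
\item The metric $\gamma_{s_*}$ is complete and AC.
\item If $s<s_*$, then $\gamma_s$ is incomplete, and $f$ blows up at finite distance.
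\item The map $s\mapsto\ell(s)$ is a decreasing homeomorphism from $(s_*,\infty)$ onto $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
Every complete invariant $\spin(7)$ metric on a manifold or orbifold with principal orbit $N_{k,l}$ is equivariantly homothetic to one of the metrics $\gamma_s$, $s\geq s_*$, of Theorem \ref{thm:1}. In particular, $\ell$ is a bijection from the isometry classes of normalized complete invariant $\spin(7)$ metrics on $M^{(i)}_{k,l}$ onto $(0,\infty]$.
\end{theorem}

One further space appears if finite quotients of $N_{k,l}$ are allowed. Its metrics reduce to an ansatz classified by Bazaikin and Malkovich \cite{BM11}. Together with their theorem, Theorem \ref{thm:2} gives the full list for the group $SU(3)$.

\begin{corollary}\label{cor}
Let $M$ be a complete simply connected manifold with a torsion-free $\spin(7)$-structure that is preserved by a cohomogeneity one action of $SU(3)$. Up to homothety, $M$ is one of the following:
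\begin{enumerate}
\item $M^{(0)}_{1,0}$, $M^{(1)}_{1,0}$, or $M^{(1)}_{k,1}$ with $k\geq1$, with one of the metrics $\gamma_s$, $s\geq s_*$;
\item the complex line bundle over $SU(3)/T^2$ with principal orbit $N_{1,1}/\mathbb{Z}_2$, with one of the explicit metrics of holonomy $SU(4)$ or one of the ALC metrics listed in \cite[Theorem 2]{BM11}.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:1} rests on one observation. In the coordinates that Lehmann used for $N_{1,0}$, and with the right labeling of the summands, the $\spin(7)$ system is cooperative for every $(k,l)$ and both chiralities. The whole family $\gamma_s$ is therefore ordered. Comparison arguments of this kind appear in \cite{FHN21,Leh22}, and we locate the AC metric by the connectedness argument of \cite{Leh22,Chi25}.

The main difficulty in Theorem \ref{thm:2} is $N_{1,1}$, where the general system has ten unknown functions instead of four. We attach three eigenvalues to each invariant coclosed $G_2$-structure. They satisfy a system that is closed up to bounded coefficients of known sign, and this is enough to show that completeness forces an extra circle symmetry of the metric.

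Section \ref{sec:system} sets up the equations and Section \ref{sec:local} describes the local solutions. Theorem \ref{thm:1} is proved in Section \ref{sec:global}. Section \ref{sec:N11} treats $N_{1,1}$ and completes the classification. The computation of the eigenvalue equations is given in the Appendix.

\section{The cohomogeneity one $\spin(7)$ system}\label{sec:system}
Write $H=U(1)_{k,l}$. On the union of the principal orbits, an invariant $\spin(7)$-structure has the form $\Phi=dt\wedge\varphi+\psi$, with metric $dt^2+g_t$. Here $\varphi(t)$ is an invariant $G_2$-structure on $N_{k,l}$ and $\psi=*\varphi$. The structure is torsion-free if and only if it solves Hitchin's equations \cite{Hit01}
\begin{equation}\label{eq:hitchin}
d\psi=0,\qquad \dot\psi=d\varphi .
\end{equation}

We recall the standard shape of a complete solution. It is Ricci-flat and has non-parallel Killing fields, so it is non-compact by Bochner's theorem. If there were no singular orbit, then after doubling if necessary it would be defined for all $t\in\mathbb{R}$. The equation $\frac{d}{dt}\trace L=-|L|^2$ for the shape operator would force $L=0$, and $N_{k,l}$ would be Ricci-flat, which is false. Hence $t\in[0,\infty)$, with one singular orbit $SU(3)/K$ at $t=0$.

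The space $K/H$ of unit normal directions is a sphere or, for an orbifold, a finite quotient of a sphere. In particular $K$ is connected and $K\neq SU(3)$. We use the following consequences of smoothness as $t\to0$.
\begin{enumerate}
\item[(S1)] $g_t$ converges to a $K$-invariant form $g_0$ with kernel $\mathfrak{k}/\mathfrak{h}$.
\item[(S2)] $g_t(U,W)=O(t^2)$ for $U\in\mathfrak{k}$ and $W\in\mathfrak{su}(3)$.
\item[(S3)] On $K/H$, the metric $t^{-2}g_t$ converges to the metric induced by the unit sphere.
\end{enumerate}
Property (S2) holds because the Killing field of $U$ vanishes at $t=0$ and its derivative there is normal to the singular orbit.

Let $e_1,\dots,e_6$ be the standard basis of the three root planes, orthonormal for $-\frac12\trace(UW)$, and let $e_7=\sqrt{-1}\diag(k+2l,-2k-l,k-l)$. Let $\zeta_1,\zeta_2,\zeta_3$ be the corresponding complex 1-forms on the root planes, chosen so that their $T^2$-weights add up to zero. Put $\Delta=k^2+kl+l^2$.

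The $T^2$-invariant $G_2$-structures are
$$
\varphi=a_1a_2a_3\,\mathrm{Re}\big(e^{\sqrt{-1}\vartheta}\zeta_1\wedge\zeta_2\wedge\zeta_3\big)\pm fe^7\wedge\frac{\sqrt{-1}}2\sum_ja_j^2\,\zeta_j\wedge\bar\zeta_j,\qquad a_j,f>0,
$$
with metric $\sum a_j^2|\zeta_j|^2+f^2(e^7)^2$. The condition $d\psi=0$ fixes $e^{\sqrt{-1}\vartheta}$ up to sign. For one of the two signs, \eqref{eq:hitchin} is the system of \cite{Rei11} (see also \cite[Section 2]{Chi22}):
\begin{equation}\label{eq:af}
\frac{\dot a_j}{a_j}=\frac{a_1^2+a_2^2+a_3^2-2a_j^2}{a_1a_2a_3}+\frac{n_jf}{2a_j^2},\qquad
\frac{\dot f}{f}=-\sum_j\frac{n_jf}{2a_j^2}.
\end{equation}
Here $(n_1,n_2,n_3)$ is a permutation of $\pm\frac1\Delta(k,l,-k-l)$, and the sign $\pm$ is the chirality. The other sign of $e^{\sqrt{-1}\vartheta}$ gives the same systems with $t$ reversed. By \eqref{eq:af} the product $a_1a_2a_3f$ is increasing. This product vanishes on a singular orbit, so the reversed systems do not occur.

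The next fact is essentially known, cf.\ \cite{CMS96,Rei11,BO19}. We give a proof that also covers $N_{1,0}$.

\begin{proposition}\label{prop:diag}
If $(k,l)\neq(1,1)$, then every invariant solution of \eqref{eq:hitchin} is diagonal.
\end{proposition}
\begin{proof}
Let $d_p$ be the dimension of the space of invariant $p$-forms. The $H$-weights of the $\zeta_j$ are nonzero and add up to zero. Hence $d_1=1$, and the invariant 3-forms are spanned by the products of $e^7$ with invariant 2-forms and by the real and imaginary parts of $\zeta_1\wedge\zeta_2\wedge\zeta_3$. Thus $d_3=d_2+2$.

Invariant forms compute the real cohomology, and $N_{k,l}$ has $b_1=b_3=b_4=0$ and $b_2=1$. So the space of closed invariant 4-forms has dimension $d_3-(d_2-d_1-b_2)=4$. The closed $T^2$-invariant forms $\psi$ above already span a 4-dimensional space, since their coefficients are $a_2^2a_3^2$, $a_1^2a_3^2$, $a_1^2a_2^2$ and $a_1a_2a_3f$. Therefore every closed invariant 4-form is $T^2$-invariant. Finally, $\psi$ determines $\varphi$ up to sign.
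\end{proof}

\begin{proposition}\label{prop:collapse}
For a diagonal solution, exactly one $a_j$ vanishes on the singular orbit. If it is $a_3$, then $a_1(0)=a_2(0)$ and $n_3\leq0$, and the underlying space is $M^{(i)}_{k,l}$ with $i=\Delta|n_3|$.
\end{proposition}
\begin{proof}
If no $a_j$ vanishes, then $\dot f/f$ is bounded and nothing collapses. If two of them vanish, then $\mathfrak{k}$ contains two root planes, so $K=SU(3)$. Hence exactly one vanishes, say $a_3$. Then $K$ contains the corresponding $SU(2)$, and (S1) gives $a_1(0)=a_2(0)$.

The group $H$ lies in this $SU(2)$ exactly when $n_3=0$. In that case $K=SU(2)$, because $U(2)/H$ has infinite fundamental group. Otherwise $K=U(2)$, and $\dot a_3(0)=1$ by (S3). Then \eqref{eq:af} gives $1=2+\frac12n_3\dot f(0)$, so $n_3<0$.
\end{proof}

From now on $a_3$ is the collapsing coefficient, and the other two are labeled so that $n_1\geq n_2$. Then $n_1>0$. Define
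$$
\alpha=-\frac{n_2}{n_1},\qquad\beta=-\frac{n_3}{n_1},\qquad\text{so that}\qquad \alpha+\beta=1,\quad 0\leq\beta\leq2 .
$$
For $i=k+l,\,k,\,l$ we have $\beta=\frac{k+l}{k},\,\frac{k}{k+l},\,\frac{l}{k+l}$, respectively. Following \cite{Leh22}, put
$$
X=\frac{a_2^2}{a_1^2},\qquad Y=\frac{a_3^2}{a_1^2},\qquad Z=\frac{n_1a_2a_3f}{a_1^3},\qquad d\eta=\frac{a_1}{a_2a_3}\,dt,
$$
and write $'$ for $d/d\eta$. The system \eqref{eq:af} becomes
\begin{equation}\label{eq:XYZ}
\begin{split}
X'&=4X(1-X)-Z(X+\alpha),\\
Y'&=4Y(1-Y)-Z(Y+\beta),\\
Z'&=Z(5-3X-3Y-2Z).
\end{split}
\end{equation}
The metric is recovered from
\begin{equation}\label{eq:recover}
(\ln a_1)'=X+Y-1+\frac Z2,\qquad dt=a_1\sqrt{XY}\,d\eta,\qquad f=\frac{a_1Z}{n_1\sqrt{XY}} .
\end{equation}
We also record that
\begin{equation}\label{eq:f}
(\ln f)'=\frac Z2F,\qquad F:=\frac\alpha X+\frac\beta Y-1 .
\end{equation}

\section{Local Existence}\label{sec:local}
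Three critical points of \eqref{eq:XYZ} matter. The point $P_0=(1,0,0)$ has eigenvalues $-4,4,2$ and represents the singular orbit. The point $P_1=(1,1,0)$ has eigenvalues $-4,-4,-1$, so it is a sink. The third is given by the following proposition, whose uniqueness statement is also in \cite{Chi25}.

\begin{proposition}\label{prop:cone}
There is exactly one critical point $P_{AC}$ with $Z>0$. At this point
$$
\tfrac13\leq\min(X,Y)\leq\tfrac12,\qquad Z\leq1,\qquad X+Y-1+\tfrac Z2>0 .
$$
\end{proposition}
\begin{proof}
Put $D=X-Y$. Substitute $2Z=5-3(X+Y)$ into the sum of the first two equations. This gives $(X+Y-3)^2+4D^2=4$. As $Z>0$, we get $X+Y=3-2c$ and $Z=3c-2$, where $c=\sqrt{1-D^2}>\frac23$. The difference of the first two equations then reads
$$
\beta-\alpha=D\,\frac{6-5c}{3c-2}.
$$
The right side is odd and strictly increasing in $D$, and it equals $3$ at $D=\frac35$. Since $|\beta-\alpha|\leq3$, there is exactly one solution, and $|D|\leq\frac35$. In this range $2\leq2c+|D|\leq\sqrt5$. The estimates follow from $\min(X,Y)=\frac12(3-2c-|D|)$ and $X+Y-1+\frac Z2=1-\frac c2$.
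\end{proof}

Suppose an integral curve with $X,Y,Z>0$ converges to $P_1$. The convergence is exponential, so \eqref{eq:recover} and \eqref{eq:f} show that $t\to\infty$, $a_j/t\to1$ and $f\to\ell\in(0,\infty)$. The metric is forward complete and ALC, with the model stated in Theorem \ref{thm:1}. If the curve converges to $P_{AC}$, then $t\to\infty$, and $a_j/t$ and $f/t$ have positive limits. The metric is forward complete and AC.

By Proposition \ref{prop:collapse}, a diagonal solution with a singular orbit tends to $P_0$ as $\eta\to-\infty$. Put $h=Y-\frac\beta2Z$. The unstable manifold of $P_0$ is an analytic graph
$$
1-X=\tfrac{1+\alpha}{6}Z+O(Z^2+h^2),
$$
and it contains a neighborhood of $P_0$ in the invariant line $\{X=1,Z=0\}$. On it we have $Z'=2Z+O(Z^2+h^2)$ and
$$
h'=4h-4Y^2-ZY-\tfrac\beta2Z\big(3(1-X)-3Y-2Z\big).
$$
The only possible resonant term is $Z^2$ in $h'$. Its coefficient is
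$$
-\beta^2-\tfrac\beta2-\tfrac\beta2\left(\tfrac{2-\beta}{2}-\tfrac{3\beta}{2}-2\right)=0 .
$$
By the Poincar\'e--Dulac theorem, there are analytic coordinates $(x,y)$ on the unstable manifold with
$$
x'=2x,\qquad y'=4y,\qquad Z=x+O(x^2+y^2),\qquad h=y+O(x^2+y^2).
$$
Adding a multiple of $x^2$ to $y$, we arrange that $h$ has no $x^2$ term. The invariant curve $\{Z=0\}$ is $\{x=0\}$. If $\beta=0$, the invariant curve $\{Y=0\}$ is $\{y=0\}$.

Let $\gamma_s$ be the integral curve given near $\eta=-\infty$ by
\begin{equation}\label{eq:gamma}
(x,y)=(e^{2\eta},\,se^{4\eta}).
\end{equation}
Up to translation in $\eta$, the curves $\gamma_s$ with $s\in J$ are exactly those that leave $P_0$ with $X,Y,Z>0$. We use the same symbol for the metric given by \eqref{eq:recover}, with $a_1\to1$ and $t\to0$ as $\eta\to-\infty$. The next lemma restates the local result of \cite{Rei11} in this parameter.

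\begin{lemma}\label{lem:local}
The normalized diagonal $\spin(7)$ metrics near the singular orbit of $M^{(i)}_{k,l}$ are exactly the $\gamma_s$ with $s\in J$.
\end{lemma}
\begin{proof}
It remains to check that each $\gamma_s$ closes up smoothly. Let $\beta>0$. Then $a_1$, $X$, $Y/x$ and $Z/x$ are analytic in $x$, with values $1,1,\frac\beta2,1$ at $x=0$. By \eqref{eq:recover}, $t^2=\frac\beta2x+O(x^2)$ is analytic in $x$. Hence $a_1,a_2$ are even in $t$ and equal $1$ at $t=0$, while $a_3,f$ are odd with $\dot a_3(0)=1$ and $\dot f(0)=2\Delta/i$. These are the smoothness conditions at $\mathbb{CP}^2$ \cite{EW00,Rei11}. The parallel form $\Phi$ extends by parallel transport.

Let $\beta=0$. For each $f_0>0$ there is a smooth local solution near $\mathbb{S}^5$ with $a_1(0)=a_2(0)=1$ and $f(0)=f_0$ \cite{Rei11,Leh22}. It is one of the $\gamma_s$. Along $\gamma_s$ we have $f(0)=1/(n_1\sqrt s)$, so every $s>0$ occurs.
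\end{proof}

\section{Global Existence and Asymptotics}\label{sec:global}
We call a linear system \emph{cooperative} if its off-diagonal coefficients are non-negative. Such a system preserves the closed positive orthant, and inside that orthant a positive component stays positive.

\subsection{The three possible behaviors}
For $s\in J$, let $\eta_s\leq\infty$ be the first time at which $XY=0$ along $\gamma_s$.

\begin{proposition}\label{prop:box}
For $\eta<\eta_s$ we have $0<Y<1$ and $0<Z<\frac52$. Moreover $\max(0,-\alpha)<X<1$ if $\alpha>-1$, and $X\equiv1$ if $\alpha=-1$. The set of $s$ with $\eta_s<\infty$ is open, and for these $s$ the function $f$ blows up at finite $t$.
\end{proposition}
\begin{proof}
We have $(1-X)'=-(4X+Z)(1-X)+(1+\alpha)Z$. If $\alpha=-1$, the only solution that is bounded at $-\infty$ is $X\equiv1$. All the other inequalities hold near $-\infty$. They persist because $Y'<0$ on $\{Y=1\}$ and $Z'<0$ on $\{Z=\frac52\}$, because $X'<0$ on $\{X=1\}$ when $\alpha>-1$, and because $X'>0$ on $\{X=-\alpha\}$ when $-1<\alpha<0$.

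Suppose $\eta_s<\infty$. The curve can reach $\{X=0\}$ only if $\alpha>0$, and then $X'=-\alpha Z<0$ there. The same holds for $Y$ and $\beta$. So the crossing is transverse, which gives openness, and the curve can never cross back. By \eqref{eq:recover}, $t$ has a finite limit, $a_1$ and $Z$ have positive limits, and $f\to\infty$.
\end{proof}

The next proof is a special case of Smillie's sign counting for tridiagonal systems \cite{Smi84}.

\begin{lemma}\label{lem:conv}
Consider an integral curve with $Z>0$ that is bounded for $\eta\geq\eta_0$. Suppose that each of $X+\alpha$ and $Y+\beta$ is either positive or identically zero along it. Then the curve converges to $P_1$ or to $P_{AC}$. In particular, this holds for $\gamma_s$ if $\eta_s=\infty$.
\end{lemma}
\begin{proof}
The functions $(p,q,r)=(X',Y',-Z'/Z)$ solve the cooperative system
$$
p'=(4-8X-Z)p+Z(X+\alpha)r,\quad q'=(4-8Y-Z)q+Z(Y+\beta)r,\quad r'=3p+3q-2Zr .
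$$
We claim that $X$ and $Y$ are eventually monotone. This is clear if at some time $p,q,r$ are all non-negative or all non-positive. Otherwise, at every time two of them have strictly opposite signs. If $X+\alpha\equiv0$, then $p\equiv0$, so $q$ never vanishes. The case $Y+\beta\equiv0$ is symmetric. In the remaining case, $(pq)'=Z(X+\alpha)rq<0$ at each zero of $p$, and likewise $(pq)'<0$ at each zero of $q$. So $pq$ vanishes at most once, and the claim follows.

Hence $5-3X-3Y$ has a limit $c$, and the last equation of \eqref{eq:XYZ} gives $Z\to\max(c/2,0)$. The limit of the curve is a critical point. If $c>0$ it is $P_{AC}$. If $c\leq0$, then $Z=0$ and $X,Y\in\{0,1\}$ at the limit, and only $P_1$ has $c\leq0$.
\end{proof}

\subsection{Comparison and the AC metric}
Fix $s<\tilde s$ in $J$, and mark the functions along $\gamma_{\tilde s}$ with a tilde. Both curves are parametrized as in \eqref{eq:gamma}.

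\begin{lemma}\label{lem:order}
For $\eta<\min(\eta_s,\eta_{\tilde s})$ we have $\tilde X\geq X$, $\tilde Y>Y$ and $\tilde Z<Z$.
\end{lemma}
\begin{proof}
Put $\hat X=\tilde X-X$, $\hat Y=\tilde Y-Y$ and $\hat Z=\ln(Z/\tilde Z)$. Write $Z-\tilde Z=\bar Z\hat Z$, where the logarithmic mean $\bar Z$ lies between $Z$ and $\tilde Z$. Then
\begin{equation}\label{eq:diff}
\begin{split}
\hat X'&=(4-4X-4\tilde X-\tilde Z)\hat X+\bar Z(X+\alpha)\hat Z,\\
\hat Y'&=(4-4Y-4\tilde Y-\tilde Z)\hat Y+\bar Z(Y+\beta)\hat Z,\\
\hat Z'&=3\hat X+3\hat Y-2\bar Z\hat Z.
\end{split}
\end{equation}
This system is cooperative by Proposition \ref{prop:box}, so it suffices to prove the inequalities near $-\infty$.

By \eqref{eq:gamma}, $\hat Y=(\tilde s-s)e^{4\eta}+O(e^{6\eta})$, while $\hat X$ and $Z-\tilde Z$ are $O(e^{6\eta})$. Hence $\hat Y>0$ and $\hat Z'>0$ near $-\infty$. Since $\hat Z\to0$ at $-\infty$, we get $\hat Z>0$ there. In the first equation of \eqref{eq:diff}, the coefficient of $\hat X$ tends to $-4$ and the other term is non-negative. Variation of constants from $-\infty$ gives $\hat X\geq0$.
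\end{proof}

\begin{lemma}\label{lem:unique}
At most one $\gamma_s$ with $\eta_s=\infty$ converges to $P_{AC}$.
\end{lemma}
\begin{proof}
Suppose that $\gamma_s$ and $\gamma_{\tilde s}$ both do. Assume $Y\leq X$ at $P_{AC}$; otherwise exchange the roles of $X$ and $Y$ below. By Proposition \ref{prop:cone}, at $P_{AC}$ we have $4-8Y-Z\geq-1$, $Z(Y+\beta)=4Y(1-Y)\geq\frac89$ and $Z\leq1$. As $\eta\to\infty$, \eqref{eq:diff} and Lemma \ref{lem:order} therefore give
$$
(5\hat Y+2\hat Z)'\geq(1-o(1))\hat Y+\left(\tfrac49-o(1)\right)\hat Z>0 .
$$
So $5\hat Y+2\hat Z$ is positive and eventually increasing. But it tends to $0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tri}
There is an $s_*\in J$ such that $\gamma_s$ converges to $P_1$ for $s>s_*$, converges to $P_{AC}$ for $s=s_*$, and has $\eta_s<\infty$ exactly for $s<s_*$.
\end{lemma}
\begin{proof}
Let $J_+$ be the set of $s$ for which $\gamma_s$ converges to $P_1$, and let $J_-$ be the set with $\eta_s<\infty$. The first is open because $P_1$ is a sink, and the second is open by Proposition \ref{prop:box}. They are disjoint because a curve that has crossed $\{X=0\}$ or $\{Y=0\}$ cannot cross back.

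The translated curve $\gamma_s(\eta-\frac14\ln|s|)$ has $(x,y)=(|s|^{-1/2}e^{2\eta},\pm e^{4\eta})$. As $s\to\pm\infty$, it converges to a solution of $Y'=4Y(1-Y)$ on the line $\{X=1,Z=0\}$ with $\pm Y>0$. The positive solution converges to the sink $P_1$, so $J_+$ contains all large $s$. If $\beta>0$, the negative solution shows that $J_-$ contains all very negative $s$.

If $\beta=0$, consider the curve $\gamma_0$, which lies in $\{Y=0\}$. If it stayed in $\{X\geq0\}$, it would be bounded, and Lemma \ref{lem:conv} would give it a limit with $Y>0$. So $X$ becomes negative along $\gamma_0$, and $J_-$ contains all small $s>0$.

As $J$ is connected, $J\setminus(J_+\cup J_-)$ is not empty. By Lemmas \ref{lem:conv} and \ref{lem:unique}, it is a single point $s_*$, and $\gamma_{s_*}$ converges to $P_{AC}$. Each component of $J\setminus\{s_*\}$ lies in one of $J_\pm$, which proves the statement.
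\end{proof}

\subsection{The circle at infinity}
\begin{lemma}\label{lem:ell}
The function $\ell$ is a decreasing homeomorphism from $(s_*,\infty)$ onto $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $s_*<s<\tilde s$. We first show that the function $F$ in \eqref{eq:f} satisfies $0<\tilde F\leq F$. If $\alpha\geq0$, this follows from $\alpha+\beta=1$, Proposition \ref{prop:box} and Lemma \ref{lem:order}. If $\alpha<0$, put $D=X-Y$. Then
$$
F=\frac1Y-1+|\alpha|\frac{D}{XY},\qquad D'=4D(1-X-Y)+Z(\beta-\alpha-D).
$$
Since $\beta-\alpha>1\geq D$ and $D\to1$ at $-\infty$, the function $D$ stays positive. Next,
$$
(D-\tilde D)'=(4-4\tilde X-4\tilde Y-\tilde Z)(D-\tilde D)+4D(\hat X+\hat Y)+(Z-\tilde Z)(\beta-\alpha-D).
$$
The last two terms are non-negative, and $D-\tilde D=\hat Y-\hat X>0$ near $-\infty$. So $0<\tilde D<D$ throughout, and again $0<\tilde F\leq F$.

Since $\tilde Z<Z$, equation \eqref{eq:f} shows that $\tilde f/f$ is strictly decreasing. Its limit at $-\infty$ is $1$ if $\beta>0$ and $\sqrt{s/\tilde s}$ if $\beta=0$. Hence $\ell(\tilde s)<\ell(s)$.

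By \eqref{eq:XYZ} and \eqref{eq:recover}, for any $\eta$ we have
$$
n_1\ell=Z(\eta)\cdot\exp\int_{-\infty}^\eta\left(X+Y-1+\tfrac12Z\right)\cdot\exp\int_\eta^\infty\left(4-2X-2Y-\tfrac32Z\right).
$$
The first integral is a continuous function on the unstable manifold of $P_0$, and the second is continuous on the basin of $P_1$. So $\ell$ is continuous. Take $\eta=\eta_0-\frac14\ln s$ and let $s\to\infty$. As in the proof of Lemma \ref{lem:tri}, the point $\gamma_s(\eta)$ converges to a point of both sets with $Z=0$. Thus $\ell(s)\to0$.

Finally, $f$ increases along each $\gamma_s$, so $\liminf_{s\downarrow s_*}\ell(s)$ is at least every value of $f$ along $\gamma_{s_*}$. These values are unbounded.
\end{proof}

Theorem \ref{thm:1} follows from Lemma \ref{lem:local}, Proposition \ref{prop:box}, Lemma \ref{lem:tri} and Lemma \ref{lem:ell}.

\section{Global Metrics with Principal Orbit $N_{1,1}$}\label{sec:N11}
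\subsection{The full system}
Let $U_1,U_2,U_3$ be $-\frac{\sqrt{-1}}2$ times the Pauli matrices, placed in the upper left block of $\mathfrak{su}(3)$. They span the \emph{vertical} space, on which $H$ acts trivially. Let $\theta_j$ be the dual forms, and write $\hat\theta_1=\theta_2\wedge\theta_3$ and so on cyclically. Let $y^1+\sqrt{-1}y^2$ and $y^3+\sqrt{-1}y^4$ be the $(1,3)$ and $(2,3)$ entries of the Maurer--Cartan form. They are coordinates on the \emph{horizontal} space $\mathbb{C}^2$. The invariant horizontal 2-forms are spanned by
$$
\omega_0=2(y^{12}+y^{34}),\quad\omega_1=2(y^{14}-y^{23}),\quad\omega_2=-2(y^{13}+y^{24}),\quad\omega_3=2(y^{12}-y^{34}).
$$
These are orthogonal for the wedge product, and $\omega_1^2=\omega_2^2=\omega_3^2=-\omega_0^2=:2\vol$. The structure equations are
\begin{equation}\label{eq:structure}
d\theta_j=\omega_j-\hat\theta_j,\qquad d\omega_j=d\hat\theta_j\quad(j=1,2,3),\qquad d\omega_0=0 .
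\end{equation}

For any invariant $G_2$-structure, the vertical space is the fixed space of $H$. It is therefore associative and orthogonal to the horizontal space. Hence
$$
\varphi=e^{123}+\sum_je^j\wedge\Omega_j,\qquad\psi=\tfrac12\Omega_1^2+\sum_j\hat e^j\wedge\Omega_j .
$$
Here $(e^1,e^2,e^3)^T=E\theta$ is a vertical orthonormal coframe, and $\Omega=(e^{45}+e^{67},\,e^{46}-e^{57},\,-e^{47}-e^{56})$ in a horizontal orthonormal coframe. Put $\lambda=\det E$, and let $V=E^TE$ be the vertical metric. Then
$$
\psi=u\,\vol+\sum_j\hat\theta_j\wedge\sigma_j,\qquad\sigma=\lambda E^{-1}\Omega=A\omega+v\,\omega_0,
$$
where $\omega=(\omega_1,\omega_2,\omega_3)^T$, $A$ is a $3\times3$ matrix and $v\in\mathbb{R}^3$. The $\Omega_j$ span a definite 3-plane in a space of signature $(3,1)$, so $u>0$. Computing $\sigma_i\wedge\sigma_j$ gives
\begin{equation}\label{eq:Q}
Q:=AA^T-vv^T=u\lambda^2V^{-1}>0 .
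\end{equation}

We have $\det A>0$. Indeed, the horizontal metric is Hermitian, and it determines the span of the $\Omega_j$ together with its orientation. The triple $\sigma$ has the same orientation, since $\det(\lambda E^{-1})=\lambda^2$. The set of Hermitian metrics is connected, so $\det A$ has a constant sign. The triple $\omega$ itself has the form of $\Omega$ in the coframe $\sqrt2(y^1,y^4,-y^3,-y^2)$, so the sign is positive. Conversely, any $(u,A,v)$ with $u>0$, $Q>0$ and $\det A>0$ comes from a $G_2$-structure, unique up to the sign of $\lambda$.

By \eqref{eq:structure}, $d\psi=0$ if and only if $A$ is symmetric, which we now assume. Define
$$
\nu=A^{-1}v,\quad w=(1-|\nu|^2)^{-1/2},\quad G=(I-\nu\nu^T)^{-1},\quad B=-uA^{-1},\quad S=\trace(GB),\quad\delta=S-1 .
$$
Note that $Q=AG^{-1}A$, so $|\nu|<1$. The K\"ahler form of the horizontal metric is wedge-orthogonal to the $\sigma_j$, so it is a multiple of $\omega_0+\sum\nu_j\omega_j$. The horizontal metric is thus determined by $(u,\nu)$. If its Hermitian eigenvalues are $b^2$ and $c^2$, then $u=\frac14b^2c^2$ and $w=\frac{b^2+c^2}{2bc}$.

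By \eqref{eq:Q}, $\varphi=\lambda\,\theta_1\wedge\theta_2\wedge\theta_3+u\lambda\sum_j\theta_j\wedge(Q^{-1}\sigma)_j$. For any matrix $P$, \eqref{eq:structure} gives
$$
d\sum P_{ij}\theta_i\wedge\omega_j=2\trace(P)\vol+\sum\big(\trace(P)I-P-P^T\big)_{ij}\hat\theta_i\wedge\omega_j .
$$
It also gives $d(\theta_1\wedge\theta_2\wedge\theta_3)=\sum\hat\theta_j\wedge\omega_j$ and $d(\theta_j\wedge\omega_0)=-\hat\theta_j\wedge\omega_0$. We apply this with $P=u\lambda Q^{-1}A=-\lambda BG$. In this section and the Appendix, $'$ denotes $d/d\tau$, where $d\tau=-\frac\lambda u\,dt$. Then \eqref{eq:hitchin} becomes
\begin{equation}\label{eq:full}
u'=2Su,\qquad A'=u(\delta I-BG-GB),\qquad v'=u^2Q^{-1}v .
\end{equation}
The right action of $SO(3)=U(2)/H$ conjugates $A$, rotates $v$ and preserves \eqref{eq:full}. A solution that is fixed by a circle in $SO(3)$ at one time is fixed by it at all times, and after a rotation it is diagonal.

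Since $B$ is symmetric and $G>0$, the matrix $GB$ has real eigenvalues $\kappa_1,\kappa_2,\kappa_3$. Their product is negative. Choose eigenvectors $\epsilon_j$ that are orthonormal for $G^{-1}$. Solutions are analytic in $\tau$, so by Rellich's theorem the $\kappa_j$ and $\epsilon_j$ can be chosen analytic. Put
$$
c_j=\nu\cdot\epsilon_j,\qquad\rho_j=c_j^2/w^2 .
$$
From $\sum\epsilon_j\epsilon_j^T=G$ we get $\sum c_j^2=w^2-1$, so $\rho_j\geq0$ and $\sum\rho_j<1$. Equation \eqref{eq:Q} and its determinant give
\begin{equation}\label{eq:metric}
(GB)^2=\frac{u}{\lambda^2}GV,\qquad\lambda^4=\frac{u^3w^2}{(\kappa_1\kappa_2\kappa_3)^2},\qquad|dt|=u^{1/4}w^{-1/2}|\kappa_1\kappa_2\kappa_3|^{1/2}|d\tau| .
\end{equation}
The following proposition is proved in the Appendix.

\begin{proposition}\label{prop:kappa}
Along a solution of \eqref{eq:full},
\begin{equation}\label{eq:kappa}
(\ln|\kappa_j|)'=2S-2\kappa_j^2+\delta\kappa_j(1+\rho_j).
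\end{equation}
If $\kappa_1,\kappa_2>0$ and $\mu:=-\kappa_3>0$, then $C:=c_1^2+c_2^2$ satisfies
\begin{equation}\label{eq:C}
C'=2\sum_{j=1,2}c_j^2\kappa_j\left(\delta-\kappa_j-\frac{\delta\rho_3\mu}{\mu+\kappa_j}\right).
\end{equation}
\end{proposition}

The space $\mathfrak{k}/\mathfrak{h}$ is the sum of a vertical subalgebra and a complex subspace of $\mathbb{C}^2$. The latter is not all of $\mathbb{C}^2$, since $K\neq SU(3)$. Up to the action of $SO(3)$ this leaves three groups $K$: the torus $T^2$, the upper left $U(2)$, which gives $M^{(2)}_{1,1}$, and the lower right $U(2)$, which gives $M^{(1)}_{1,1}$. The first case is excluded by the following proposition. For the five-function ansatz of \cite{KY02,BM11}, its conclusion is well known.

\begin{proposition}\label{prop:T2}
If a solution satisfies (S1) and (S2) with $K=T^2$, and $V_{33}\sim f_1^2t^2$ with $f_1>0$, then $f_1=2$. The circle $T^2/H$ then has length asymptotic to $4\pi t$, which violates (S3).
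\end{proposition}
\begin{proof}
By (S1), $V\to\diag(e^2,e^2,0)$ for some constant $e>0$, the limit of $u$ is positive, and the limit of $\nu$ lies on the third axis and has length less than $1$. By (S2), $\lambda^2\sim f_1^2e^4t^2$. By \eqref{eq:metric}, one eigenvalue of $GB$ is bounded. The other two are asymptotic in absolute value to $\Lambda=\sqrt u/(f_1et)$, and their $\rho_j$ tend to $0$ because their eigenvectors approach the plane of $U_1,U_2$. Moreover $\Lambda^2|d\tau|\sim dt/(f_1t)$.

If these two eigenvalues had the same sign, \eqref{eq:kappa} would give $(\ln|\kappa_j|)'=o(\Lambda^2)$, which contradicts $\ln|\kappa_j|\sim-\ln t$. So they have opposite signs. Then $\delta=o(\Lambda)$ and $(\ln|\kappa_j|)'\sim-2\Lambda^2$, which forces $2/f_1=1$. Finally, $U_3$ generates $T^2/H$ with period $2\pi$.
\end{proof}

\subsection{Global metrics on $M^{(2)}_{1,1}$}
We first show that $v=0$. The resulting subsystem was studied by Bazaikin \cite{Baz07,Baz08}, and we include a short proof of the part that we need.

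\begin{lemma}\label{lem:M2}
Every complete solution on $M^{(2)}_{1,1}$ is diagonal after a rotation.
\end{lemma}
\begin{proof}
By (S1) and (S3), as $t\to0$ we have $V\sim\frac{t^2}4I$, $\nu\to0$ and $u\to u_0>0$. So $Q\to0$, and hence $A\to0$ and $v\to0$. By \eqref{eq:metric}, each $|\kappa_j|$ is asymptotic to $\Lambda=4\sqrt{u_0}/t^2$, and $\Lambda^2|d\tau|\sim2\,dt/t$.

If the signs of the $\kappa_j$ were $(+,+,-)$, then \eqref{eq:kappa} would give $(\ln|\kappa_1/\kappa_3|)'\sim2\Lambda^2$. This is impossible, since $|\kappa_1/\kappa_3|\to1$. So all $\kappa_j$ are negative and $(\ln|\kappa_j|)'\sim\Lambda^2$. As $|\kappa_j|\to\infty$ when $t\to0$, the variable $\varsigma=-\tau$ increases with $t$. By \eqref{eq:full}, $|v|$ is then non-increasing in $t$, so $v\equiv0$.

Now $G=I$, and by \eqref{eq:full} the matrix $A$ is diagonal in a fixed basis. Its eigenvalues $A_j$ are positive. Put $m_j=-\kappa_j=u/A_j$ and $m=m_1+m_2+m_3$. Then
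$$
\frac{d\ln u}{d\varsigma}=2m,\qquad\frac{dA_j}{d\varsigma}=u(m+1-2m_j),\qquad\frac{d\ln m_j}{d\varsigma}=2m+2m_j^2-(m+1)m_j .
$$
The last expression equals $6$ when $m_j=2$, so $m_j>2$ for all $t$. Also $\frac{d}{d\varsigma}(A_i-A_j)=2m_im_j(A_i-A_j)$. So we may assume $A_1\geq A_2\geq A_3$, that is $m_1\leq m_2\leq m_3$, for all $t$.

Suppose $A_2>A_3$. Then
$$
\frac{d}{d\varsigma}\ln\left(1-\frac{A_3}{A_2}\right)=m_2(m_2+m_3-m_1-1)\geq\tfrac12m_2m_3 .
$$
The logarithm is negative, so the forward integral of $m_2m_3\,d\varsigma$ is finite. Since $m\leq\frac32m_2m_3$, the function $u$ is bounded. By \eqref{eq:metric}, $dt\leq u^{1/4}m_2m_3\,d\varsigma$, so $t$ is bounded. This contradicts completeness. Hence $A_2=A_3$, and the solution is fixed by a circle.
\end{proof}

\subsection{Global metrics on $M^{(1)}_{1,1}$}
Throughout this subsection we consider a solution that closes up smoothly on $M^{(1)}_{1,1}=T^*\mathbb{CP}^2$.

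\begin{proposition}\label{prop:start}
As $t\to0$ we have $\tau\to-\infty$ and, after reordering, $(\kappa_1,\kappa_2,\kappa_3)\to(1,1,-1)$.
\end{proposition}
\begin{proof}
The collapsing directions are the $(y^3,y^4)$-plane and $U_3$, which equals $\sqrt{-1}\diag(0,1,-1)$ modulo $\mathfrak{h}$. Scale the metric so that it is normalized, and let $\Gamma=\diag(1,1,t)$. By (S1)--(S3),
$$
\Gamma^{-1}V\Gamma^{-1}\to\diag\left(\tfrac14,\tfrac14,1\right),\qquad u\sim\frac{t^2}4,\qquad w\sim\frac1{2t},\qquad\nu=(0,0,1)+O(t^2).
$$
Hence $\lambda^2\sim t^2/16$. Since $G=I+w^2\nu\nu^T$, we also have $\Gamma G\Gamma\to\diag(1,1,\frac14)$. By \eqref{eq:metric}, $\Gamma(GB)^2\Gamma^{-1}\to I$, so $\kappa_j^2\to1$. Furthermore $|d\tau|\sim dt/t$, so $|\tau|\to\infty$.

If all $\kappa_j$ tended to $-1$, then \eqref{eq:kappa} would give $(\ln|\kappa_1\kappa_2\kappa_3|)'=-12+4\sum\rho_j+o(1)\leq-7$ on an infinite interval, which is absurd. So the limit is $(1,1,-1)$. Then $(\ln u)'\to2$ while $u\to0$, so $\tau\to-\infty$.
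\end{proof}

Put $\mu=-\kappa_3$ and
$$
\xi_1=\kappa_1-\mu,\qquad\xi_2=\kappa_2-\mu,\qquad\xi_3=\mu-1,\qquad\text{so that}\qquad\delta=\xi_1+\xi_2+\xi_3 .
$$
By \eqref{eq:kappa}, these functions solve the cooperative linear system
\begin{equation}\label{eq:xi}
\xi_j'=-p_j\xi_j+q_j\delta,
\end{equation}
where
\begin{align*}
p_j&=2(\kappa_j^2+\kappa_j\mu+\mu^2-S),&q_j&=\kappa_j^2(1+\rho_j)+\mu^2(1+\rho_3)\qquad(j=1,2),\\
p_3&=2\mu(\kappa_1+\kappa_2),&q_3&=\mu^2(1-\rho_3).
\end{align*}

\begin{proposition}\label{prop:signs}
One of the following holds for all $\tau$:
$$
(0)\ \ \kappa_1=\kappa_2=\mu=1;\qquad(-)\ \ \kappa_1,\kappa_2\leq\mu\leq1,\ \delta<0;\qquad(+)\ \ \kappa_1,\kappa_2\geq\mu\geq1,\ \delta>0 .
$$
\end{proposition}
\begin{proof}
The function $\sum|\xi_j|-|\delta|$ is non-negative and locally Lipschitz, and it tends to $0$ at $-\infty$. Almost everywhere its derivative is
$$
\sum_j(\sgn\xi_j-\sgn\delta)(-p_j\xi_j+q_j\delta).
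$$
We have $q_j\geq0$, and $p_j\to4$ at $-\infty$. So near $-\infty$ every summand is non-positive, and the function vanishes there. This means that $\xi$ lies in the closed positive or the closed negative orthant. Both orthants are preserved by \eqref{eq:xi}. By linearity, $\xi$ vanishes either everywhere or nowhere.
\end{proof}

In the cases $(\pm)$, let $\kappa$ be the one of $\kappa_1,\kappa_2$ that is closer to $\mu$, and let $\rho$ be the corresponding $\rho_j$. Put $d=|\kappa_1-\kappa_2|$ and $R=\kappa/\mu$. Then $\kappa_1+\kappa_2=2\kappa\pm d$. By \eqref{eq:kappa} and \eqref{eq:xi}, almost everywhere
\begin{align}
\pm(\ln R)'&=(\kappa+\mu)(|\mu-1|+d)+|\delta|(\kappa\rho+\mu\rho_3),\label{eq:R}\\
\pm(\ln\mu)'&=-(4\kappa\pm2d)|\mu-1|+|\delta|\mu(1-\rho_3).\notag
\end{align}
In both cases $\pm|\mu-1|\leq\mu$. Adding four times the first line to the second therefore gives
\begin{equation}\label{eq:R4}
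\pm\big(\ln(R^4\mu)\big)'\geq\mu|\delta| .
\end{equation}
So $R^4\mu$ moves strictly away from its initial value $1$. Since $|\delta|=\sum|\xi_j|$, it follows that for every $\tau_0$ the function $|\delta|$ has a positive lower bound on $\{\tau\geq\tau_0\}$. In the next two proofs all integrals start at such a $\tau_0$, and limits refer to the forward end of the solution.

\begin{proposition}\label{prop:minus}
In case $(-)$ the metric is incomplete.
\end{proposition}
\begin{proof}
Let $\vartheta=\int\mu\,d\tau$. By \eqref{eq:metric} and \eqref{eq:full},
$$
dt\leq u^{1/4}d\vartheta,\qquad\frac{d\ln u}{d\vartheta}=\frac{2S}{\mu}\leq4R-2\leq2 .
$$
If $\vartheta$ is bounded, then so is $t$. Suppose $\vartheta\to\infty$. Then $R^4\mu\to0$ by \eqref{eq:R4}, and $R$ is non-increasing by \eqref{eq:R}. If its limit were positive, then $\mu\to0$, and \eqref{eq:R} would give $d\ln R/d\vartheta\leq\mu-1\to-1$, a contradiction. So $R\to0$. Then $u$ decays exponentially in $\vartheta$, and $t$ is again bounded.
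\end{proof}

\begin{proposition}\label{prop:plus}
In case $(+)$, a complete solution is diagonal after a rotation.
\end{proposition}
\begin{proof}
Here $\kappa+d\leq S\leq2(\kappa+d)$. Let
$$
\vartheta=\int\mu S\,d\tau,\qquad\Xi=\int\kappa_1\kappa_2\,d\tau,\qquad\text{so that}\qquad d\vartheta\leq\frac2R\,d\Xi .
$$
We claim that either $\vartheta$ is bounded or $R\to\infty$. Suppose $\vartheta\to\infty$. The ratio $\delta/S=\delta/(1+\delta)$ has a positive lower bound, so $R^4\mu\to\infty$ by \eqref{eq:R4}. If the non-decreasing function $R$ were bounded, then $\mu\to\infty$. Once $\mu\geq2$, \eqref{eq:R} gives $(\ln R)'\geq\frac12\mu(\kappa+d)\geq\frac14\mu S$, so $R$ is unbounded after all. This proves the claim. In both cases
\begin{equation}\label{eq:thetaXi}
8\vartheta\leq\tfrac12\Xi+\mathrm{const}.
\end{equation}

Next we estimate \eqref{eq:C}. For $\{j,j'\}=\{1,2\}$ we have
$$
\delta-\kappa_j=\kappa_{j'}-\mu-1\geq\kappa_{j'}-2\mu,\qquad\frac{\delta\rho_3\mu}{\mu+\kappa_j}\leq\frac{\mu(\kappa_j+\kappa_{j'})}{\mu+\kappa_j}\leq\mu+\frac{\kappa_{j'}}2 .
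$$
Hence $C'\geq(\kappa_1\kappa_2-6\mu S)C$. Suppose $C(\tau_0)>0$. Since $(\ln u)'=2S\leq2\mu S$, \eqref{eq:thetaXi} gives
$$
\ln(C/u)\geq\Xi-8\vartheta-\mathrm{const}\geq\tfrac12\Xi-\mathrm{const}.
$$
As $w^2\geq C$ and $\mu\leq\kappa_1\kappa_2$, \eqref{eq:metric} gives $dt\leq(u/C)^{1/4}d\Xi\leq\mathrm{const}\cdot e^{-\Xi/8}d\Xi$. So $t$ is bounded, which contradicts completeness. Since $\tau_0$ was arbitrary, $C\equiv0$.

Now $\rho_1=\rho_2=0$, and \eqref{eq:kappa} gives
$$
(\kappa_1-\kappa_2)'=\big(2S-2(\kappa_1^2+\kappa_1\kappa_2+\kappa_2^2)+\delta(\kappa_1+\kappa_2)\big)(\kappa_1-\kappa_2).
$$
At $-\infty$ the coefficient tends to $-4$ and $\kappa_1-\kappa_2$ tends to $0$. So $\kappa_1\equiv\kappa_2$. The plane spanned by $\epsilon_1,\epsilon_2$ is orthogonal to $\nu$, and the symmetric matrix $B$ acts on it as the scalar $\kappa_1$. The rotations of this plane therefore fix $B$ and $\nu$, hence also $A$ and $v$.
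\end{proof}

\begin{lemma}\label{lem:M1}
After a rotation, every complete invariant $\spin(7)$ metric on $M^{(1)}_{1,1}$ is the metric of a diagonal solution.
\end{lemma}
\begin{proof}
By Propositions \ref{prop:signs}, \ref{prop:minus} and \ref{prop:plus}, only case $(0)$ remains. There $(GB)^2=I$, so by \eqref{eq:metric} the metric is determined by the functions $u$ and $\nu$. By \eqref{eq:full} and \eqref{eq:Bnu} below, they solve the closed system
$$
u'=2u,\qquad\nu'=-G^{-1}\nu .
$$
Fix a time at which $\nu\neq0$. Keep $u$ and $\nu$, and replace $B$ by $G^{-1}(I-2\nu\nu^T/|\nu|^2)$. The new data are fixed by the rotations about $\nu$ and again have $\xi=0$. By \eqref{eq:xi}, the solution through them has $\xi\equiv0$. So it has the same functions $u$ and $\nu$, and hence the same metric.
\end{proof}

The metric in case $(0)$ is Calabi's. It carries several invariant parallel $\spin(7)$-structures, which is why Theorem \ref{thm:2} is stated for metrics.

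\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:diag}, Proposition \ref{prop:T2}, Lemma \ref{lem:M2} and Lemma \ref{lem:M1}, a complete invariant $\spin(7)$ metric is equivariantly isometric to a diagonal one. By Proposition \ref{prop:collapse} and Theorem \ref{thm:1}, it is homothetic to some $\gamma_s$ with $s\geq s_*$ on some $M^{(i)}_{k,l}$.

The value of $i$ is determined by the singular orbit and its orbifold group. When two of $k+l,k,l$ coincide, they give the same $\beta$, and a Weyl group element normalizing $H$ identifies the two families. By Theorem \ref{thm:1}, each $\ell\in(0,\infty]$ is attained by exactly one $s\geq s_*$.

If $\ell<\infty$, the volume of a ball of large radius $t$ is asymptotic to $c\,\ell\,t^7$, where $c$ depends only on $(k,l)$. If $\ell=\infty$, it grows like $t^8$. So different values of $\ell$ give non-isometric metrics.
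\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As in Section \ref{sec:system}, $M$ is a vector bundle over a singular orbit $SU(3)/K$. The group $K$ is connected because $M$ is simply connected. Let $\tilde H$ be the principal isotropy group. Its identity component is conjugate to some $H=U(1)_{k,l}$. If the sphere $K/\tilde H$ has dimension at least $2$, then $\tilde H=H$ and Theorem \ref{thm:2} applies. The space $M^{(i)}_{k,l}$ is a manifold exactly when $i\leq1$, which gives the first item.

Otherwise $K=T^2$. Lift the structure to $(0,\infty)\times N_{k,l}$. The lift satisfies (S1) and (S2), and the circle $T^2/H$ has length asymptotic to $2\pi|\tilde H/H|\,t$. By Proposition \ref{prop:diag} and the first line of the proof of Proposition \ref{prop:collapse}, $(k,l)=(1,1)$. By Proposition \ref{prop:T2}, $|\tilde H/H|=2$.

The lift is therefore invariant under the rotation by $\pi$ about the third axis. So $v$ lies on that axis and $A$ is block diagonal. By \eqref{eq:full}, its $2\times2$ block $A_\flat$ satisfies $A_\flat'=u\delta I+2u^2A_\flat^{-1}$, so it is diagonal in a fixed basis.

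This is the ansatz of \cite{BM11}, with three vertical and two horizontal functions. By \cite[Theorem 2]{BM11}, a complete smooth metric of this form on the line bundle is homothetic either to a member of the explicit 1-parameter family with holonomy $SU(4)$ given there, or to one of Bazaikin's ALC metrics, for which the two horizontal functions agree. This gives the second item.
\end{proof}

\section{Appendix}
We prove Proposition \ref{prop:kappa}. Since $G\nu=w^2\nu$, the last equation of \eqref{eq:full} reads $v'=-uw^2B\nu$. Differentiating $B=-uA^{-1}$ and $\nu=A^{-1}v$, we obtain
\begin{equation}\label{eq:Bnu}
B'=2SB+\delta B^2-B^2GB-BGB^2,\qquad\nu'=(\delta B-BGB)\nu .
\end{equation}
Let $I_{ij}$ denote the entries of the identity matrix. From $B\epsilon_j=\kappa_jG^{-1}\epsilon_j$ and $G^{-1}=I-\nu\nu^T$ we get
$$
B\epsilon_i\cdot B\epsilon_j=\kappa_i\kappa_j\left(I_{ij}-\frac{c_ic_j}{w^2}\right),\qquad\epsilon_j\cdot\nu'=\frac{c_j}{w^2}\kappa_j(\delta-\kappa_j).
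$$
Therefore
\begin{equation}\label{eq:entries}
\begin{split}
\epsilon_i^TB'\epsilon_j&=2S\kappa_jI_{ij}+(\delta-\kappa_i-\kappa_j)\kappa_i\kappa_j\left(I_{ij}-\frac{c_ic_j}{w^2}\right),\\
-\epsilon_i^T(G^{-1})'\epsilon_j&=\frac{c_ic_j}{w^2}\big(\kappa_i(\delta-\kappa_i)+\kappa_j(\delta-\kappa_j)\big).
\end{split}
\end{equation}
Differentiate $(B-\kappa_jG^{-1})\epsilon_j=0$ and pair the result with $\epsilon_j$. This gives
$$
\kappa_j'=2S\kappa_j+(\delta-2\kappa_j)\kappa_j^2(1-\rho_j)+2\rho_j\kappa_j^2(\delta-\kappa_j)=2S\kappa_j-2\kappa_j^3+\delta\kappa_j^2(1+\rho_j),
$$
which is \eqref{eq:kappa}.

For \eqref{eq:C}, write $\epsilon_3'=\sum_jh_j\epsilon_j$. The normalization of $\epsilon_3$ determines $h_3$. Pairing the derivative of $(B-\kappa_3G^{-1})\epsilon_3=0$ with $\epsilon_1$ and $\epsilon_2$ determines $h_1$ and $h_2$, because $\kappa_3\neq\kappa_1,\kappa_2$. By \eqref{eq:entries},
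$$
h_3=\rho_3\kappa_3(\delta-\kappa_3),\qquad h_j=\frac{c_3c_j}{w^2}\kappa_3^2\left(\frac{\delta}{\kappa_3-\kappa_j}-1\right)\quad(j=1,2).
$$
Using $w^{-2}+\rho_3=1-\rho_1-\rho_2$, we find
$$
c_3'=\epsilon_3\cdot\nu'+\sum_jh_jc_j=c_3\left(\kappa_3(\delta-\kappa_3)+\delta\sum_{j=1,2}\frac{\rho_j\kappa_j\mu}{\mu+\kappa_j}\right).
$$
Since $w^2\nu=G\nu=\sum c_j\epsilon_j$, we also have
$$
(w^2)'=2w^4\,\nu\cdot\nu'=2\sum_{j=1}^3c_j^2\kappa_j(\delta-\kappa_j).
$$
Equation \eqref{eq:C} now follows from $C=w^2-1-c_3^2$ and $c_3^2\rho_j=c_j^2\rho_3$. \qed

\begin{thebibliography}{CGLP02}
\bibitem[Baz07]{Baz07} Ya.~V. Bazaikin. On the new examples of complete noncompact Spin(7)-holonomy metrics. \emph{Siberian Math. J.} 48 (2007), 8--25.
\bibitem[Baz08]{Baz08} Ya.~V. Bazaikin. Noncompact Riemannian spaces with the holonomy group Spin(7) and 3-Sasakian manifolds. \emph{Proc. Steklov Inst. Math.} 263 (2008), 2--12.
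\bibitem[BM11]{BM11} Ya.~V. Bazaikin and E.~G. Malkovich. Spin(7)-structures on complex linear bundles and explicit Riemannian metrics with holonomy group SU(4). \emph{Sb. Math.} 202 (2011). Theorem numbering as in the shorter version arXiv:1001.1622, which states Theorem 2 without proof.
\bibitem[BO19]{BO19} G. Ball and G. Oliveira. Gauge theory on Aloff--Wallach spaces. \emph{Geom. Topol.} 23 (2019). arXiv:1610.04557.
\bibitem[Bry87]{Bry87} R.~L. Bryant. Metrics with exceptional holonomy. \emph{Ann. of Math.} 126 (1987), 525--576.
\bibitem[BS89]{BS89} R.~L. Bryant and S.~M. Salamon. On the construction of some complete metrics with exceptional holonomy. \emph{Duke Math. J.} 58 (1989), 829--850.
\bibitem[Cal79]{Cal79} E. Calabi. M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes. \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 269--294.
\bibitem[CGLP02]{CGLP02} M. Cveti\v{c}, G.~W. Gibbons, H. L\"u and C.~N. Pope. Cohomogeneity one manifolds of Spin(7) and $G_2$ holonomy. \emph{Phys. Rev. D} 65 (2002). arXiv:hep-th/0108245.
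\bibitem[Chi22]{Chi22} H. Chi. Spin(7) metrics of cohomogeneity one with Aloff--Wallach spaces as principal orbits. \emph{J. Geom. Anal.} 32 (2022). arXiv:2101.09676.
\bibitem[Chi25]{Chi25} H. Chi. Cohomogeneity one Spin(7) metrics with generic Aloff--Wallach spaces as principal orbits. arXiv:2512.21267.
\bibitem[CMS96]{CMS96} F.~M. Cabrera, M.~D. Monar and A.~F. Swann. Classification of $G_2$-structures. \emph{J. London Math. Soc.} 53 (1996), 407--416.
\bibitem[CS26]{CS26} H. Chi and E. Sol\'e-Farr\'e. Gauge theory on cohomogeneity one Spin(7)-manifolds from Aloff--Wallach spaces. arXiv:2610.27686.
\bibitem[EW00]{EW00} J.-H. Eschenburg and M.~Y. Wang. The initial value problem for cohomogeneity one Einstein metrics. \emph{J. Geom. Anal.} 10 (2000), 109--137.
\bibitem[FHN21]{FHN21} L. Foscolo, M. Haskins and J. Nordstr\"om. Infinitely many new families of complete cohomogeneity one $G_2$-manifolds: $G_2$ analogues of the Taub--NUT and Eguchi--Hanson spaces. \emph{J. Eur. Math. Soc.} 23 (2021).
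\bibitem[Hit01]{Hit01} N. Hitchin. Stable forms and special metrics. \emph{Contemp. Math.} 288 (2001), 70--89.
\bibitem[KY02]{KY02} H. Kanno and Y. Yasui. On Spin(7) holonomy metric based on SU(3)/U(1), I and II. \emph{J. Geom. Phys.} 43 (2002). arXiv:hep-th/0108226 and hep-th/0111198.
\bibitem[Leh22]{Leh22} F. Lehmann. Geometric transitions with Spin(7) holonomy via a dynamical system. \emph{Comm. Math. Phys.} 394 (2022). arXiv:2012.11758.
\bibitem[Rei11]{Rei11} F. Reidegeld. Exceptional holonomy and Einstein metrics constructed from Aloff--Wallach spaces. \emph{Proc. London Math. Soc.} 102 (2011), 1127--1160.
\bibitem[Smi84]{Smi84} J. Smillie. Competitive and cooperative tridiagonal systems of differential equations. \emph{SIAM J. Math. Anal.} 15 (1984), 530--534.
\end{thebibliography}
\end{document}
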